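\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,palatino}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\title{Turing complete Euler flows on the round $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much machinery is needed to make an ideal fluid Turing complete? Cardona, Miranda, Peralta-Salas and Presas obtained a Turing complete stationary Euler flow on a Riemannian $\mathbb S^3$ by combining reversible computation, symbolic dynamics and contact topology. In this article we prove their theorem with none of these tools. The flow is a shear of the Hopf field, given by one explicit series, and the metric is the round one on the whole sphere. As a complement, we give an elementary construction of a Beltrami field that executes a universal machine step by step.
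\end{abstract}

\maketitle

\section{Introduction}

\emph{Can a fluid compute?} The question was raised by Moore~\cite{Mo}, and it reappeared in Tao's programme on the blow-up problem for the Navier-Stokes equations~\cite{T0}. Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} answered it for ideal fluids in dimension three. They found a stationary Euler flow on $\mathbb S^3$ such that a Turing machine halts with a prescribed output exactly when an explicit fluid particle enters an explicit open set. Their metric is round outside a solid torus.

Their proof goes through several fields. A reversible universal machine~\cite{Be} is turned into a generalized shift~\cite{Mo}, which is extended to an area-preserving map of the disk by Moser's method. This map is suspended to a Reeb flow, inserted in the sphere using Gray stability, and converted into a fluid by the correspondence of Etnyre and Ghrist~\cite{EG}. The same disk map underlies the Navier-Stokes steady states of~\cite{DGMP}. A recent variant by Cieliebak, Gonz\'alez-Prieto and Miranda~\cite{CGM} also rests on reversible machines and on the theorems of Moser and Gray. Explicit Hamiltonians replace Moser's method in~\cite{OAI}, which concerns forced viscous flows. By a different route, Cardona, Miranda and Peralta-Salas~\cite{CMP} obtained a Turing complete Beltrami field of infinite energy in Euclidean space, using a global Cauchy-Kovalevskaya theorem.

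In this article we deduce the main theorem of~\cite{CMPP} from two observations. First, the round sphere is foliated, away from two circles, by tori, and the Hopf field can be sheared along them at an \emph{arbitrary} smooth rate without violating the Euler equations. Second, halting is an open condition on the input, so there is a computable smooth function that is nonzero at the code of an input exactly when the machine halts. We take this function as the rate of shear. A particle then drifts away from its Hopf circle if and only if the corresponding machine halts. In particular, the metric does not have to be deformed at all.

The proof occupies Sections~\ref{S.shear}--\ref{S.main}. The flow of~\cite{CMPP} has two further features that are not part of the statement: it is a Beltrami field, and it follows a machine one step at a time. Our shear flow has neither. Section~\ref{S.step}, which the main theorem does not use, shows that both can also be obtained by elementary means.

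\section{Euler equations and shear flows}\label{S.shear}

A vector field $X$ on a Riemannian manifold is a stationary Euler flow if
\[
\nabla_XX=-\nabla P\,,\qquad \operatorname{div}X=0
\]
for some function $P$, the pressure. A volume-preserving field is \emph{Eulerisable} if it is a stationary Euler flow for some metric.

We view $\mathbb S^3$ as the unit sphere of $\C^2$, with the round metric $g_0$, and we set $u:=|z_2|^2$. The following solutions are well known, see e.g.~\cite{KKP}. The case $f=0$ is the Hopf field.

\begin{lemma}\label{L.shear}
For any $f\in C^\infty(\R)$, the vector field
\[
X_f(z_1,z_2):=\big(iz_1,\;i(1+f(u))z_2\big)
\]
is a stationary Euler flow on $(\mathbb S^3,g_0)$. Its trajectories are
\begin{equation}\label{eq.flow}
\tau\longmapsto\big(e^{i\tau}z_1,\;e^{i(1+f(u))\tau}z_2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $b:=1+f$. The Killing fields $(iz_1,0)$ and $(0,iz_2)$ are divergence-free and preserve $u$, which gives $\operatorname{div}X_f=0$ and~\eqref{eq.flow}. The field $\nabla_{X_f}X_f$ is the tangential part of the acceleration of the curves~\eqref{eq.flow} in $\C^2$, which at the point $(z_1,z_2)$ equals
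\[
-(z_1,b^2z_2)=-(z_1,z_2)+(1-b^2)\,(0,z_2)\,.
\]
The first summand is normal to the sphere, and the tangential part of $(0,z_2)$ is $\frac12\nabla u$. Hence $\nabla_{X_f}X_f=-\nabla P$ with $P:=\frac12\int_0^u(b(v)^2-1)\,dv$.
\end{proof}

\section{Turing machines and smooth functions}\label{S.Turing}

Our goal in this section is to choose $f$. We use the conventions of~\cite{CMPP}. A Turing machine $T$ has a finite set of states $Q$ containing $q_0$ and $q_{halt}$, a finite alphabet $\Sigma$, and a transition function $Q\times\Sigma\to Q\times\Sigma\times\{-1,0,1\}$. At each step it reads and rewrites position $0$ of a tape $t\in\Sigma^\Z$, and shifts the tape by at most one cell. Tapes need not be finitely supported.

A \emph{query} is a triple $(T,t,t^*)$ formed by a machine, an input tape and a string $t^*=(t^*_{-k},\dots,t^*_k)\in\Sigma^{2k+1}$. It is \emph{positive} if $T$ halts on $t$ with $t^*$ in the positions $-k,\dots,k$ of the output tape.

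We transcribe a query as a sequence $s=s_1s_2\dots$ of digits $1$ and $2$. First comes a description of $(T,t^*)$, in any fixed effective prefix-free format. Then come the symbols $t_0,t_1,t_{-1},t_2,t_{-2},\dots$, where the $j$-th letter of $\Sigma$ is written as a block of $|\Sigma|$ digits with a single $2$, in the $j$-th place. The \emph{code} of the query is the decimal number
\[
u_s:=0.s_1s_2s_3\ldots\in[\tfrac19,\tfrac29]\,.
\]
No machine is run to produce it, and it is rational if all but finitely many cells of $t$ are blank.

\begin{defi}
A finite word $w$ in the digits $1,2$ is \emph{accepting} if it consists of the description of a pair $(T,t^*)$ followed by the blocks of $2n+1$ symbols $t_0,t_1,t_{-1},\dots,t_n,t_{-n}$, with $n\ge k$, and $T$ halts on this input within $n-k$ steps with $t^*$ in the positions $-k,\dots,k$.
\end{defi}

In $n-k$ steps no cell outside $-n,\dots,n$ can reach the positions $-k,\dots,k$. So the condition depends only on $w$, and it is decided by running $T$ for $n-k$ steps. Moreover,
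\begin{equation}\label{eq.prefix}
\text{a query is positive}\iff\text{its transcription $s$ has an accepting prefix.}
\end{equation}
Indeed, an accepting prefix shows that the query is positive, and if a positive query halts after $m$ steps, the prefix with $n=m+k$ is accepting.

\begin{lemma}\label{L.f}
There is a function $f\in C^\infty(\R)$, supported in $[\frac1{10},\frac3{10}]$ and computable with all its derivatives, such that a query is positive if and only if $f(u_s)\neq0$.
\end{lemma}

\begin{proof}
Let $\chi(x):=e^{-1/(x(1-x))}$ for $0<x<1$ and $\chi(x):=0$ otherwise. For a word $w$ of length $|w|$, let $u_w$ be the finite decimal $0.w$. We define
\begin{equation}\label{eq.f}
f(u):=\sum_{w\text{ accepting}}2^{-|w|^2}\,\chi\big(10^{|w|}(u-u_w)\big)\,.
\end{equation}
Each term is supported in $[\frac1{10},\frac3{10}]$. There are at most $2^\ell$ terms with $|w|=\ell$, so the $m$-th derivative of their sum is bounded by $2^{\ell-\ell^2}10^{m\ell}\|\chi^{(m)}\|_\infty$. This is summable in $\ell$, with an explicit tail, for every $m$. Hence $f$ is smooth and, acceptance being decidable, computable with all its derivatives.

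If $|w|=\ell$, then $10^\ell(u_s-u_w)$ is the sum of $0.s_{\ell+1}s_{\ell+2}\ldots\in(0,1)$ and an integer that vanishes exactly when $w$ is a prefix of $s$. So the term of $w$ in $f(u_s)$ is positive if $w$ is a prefix of $s$, and zero otherwise. The lemma follows from~\eqref{eq.prefix}.
\end{proof}

\begin{Remark}
Writing a closed set as the zero set of a sum of bump functions goes back to Whitney. Indexing the bumps by a recursively enumerable set is a standard device in computable analysis~\cite{My,PR}. The openness of the halting domain is also standard, see~\cite{BCMPS}. The idea of tying an undecidable problem to the vanishing of a term in the equations of motion appears in the work of da Costa and Doria~\cite{dCD}.
\end{Remark}

\section{Turing completeness on the round sphere}\label{S.main}

We can now prove the main theorem of~\cite{CMPP}, with a metric that is round everywhere.

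\begin{theorem}\label{T.main}
There exist a smooth, computable, nowhere vanishing stationary Euler flow $X$ on the round sphere $\mathbb S^3$ and an explicit open set $U\subset\mathbb S^3$ with the following property. For every $k\geq0$, every Turing machine $T$, every input tape $t$ and every string $t^*=(t^*_{-k},\dots,t^*_k)$, there is an explicitly constructible point $p\in\mathbb S^3$ whose orbit meets $U$ if and only if $T$ halts on $t$ with $t^*$ in the positions $-k,\dots,k$ of the output tape. Outside a solid torus, $X$ is the Hopf field.
\end{theorem}

\begin{proof}
Let $X:=X_f$, with $f$ as in Lemma~\ref{L.f}. By Lemma~\ref{L.shear} it is a stationary Euler flow for $g_0$. It has no zeros because $f\ge0$, and it is the Hopf field outside the solid torus $\{u\le\frac12\}$. If $u_s$ is the code of $(T,t,t^*)$, we set
\[
p:=\big(\sqrt{1-u_s},\sqrt{u_s}\big)\,,\qquad U:=\{\operatorname{Re}(\bar z_1z_2)<0\}\,.
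\]
By~\eqref{eq.flow}, along the orbit of $p$ we have
\[
\operatorname{Re}(\bar z_1z_2)=\sqrt{u_s(1-u_s)}\,\cos\big(f(u_s)\,\tau\big)\,.
\]
If the query is positive, then $f(u_s)>0$ and the orbit is in $U$ at time $\tau=\pi/f(u_s)$. Otherwise $f(u_s)=0$, and the orbit never meets $U$, in either direction of time.
\end{proof}

\begin{Remark}
As stressed in~\cite{CMPP}, the outcome of the computation must not be written into the initial point. Here $p$ is a letter by letter transcription of the query, and $U$ is fixed. The field $X$ contains no uncomputable information either: to evaluate~\eqref{eq.f} within $2^{-L^2}$, it suffices to run finitely many machines for at most $L$ steps each. On the other hand, $X$ is integrable, and it is assembled from all finite computations rather than from one transition table. In this last respect it resembles the Euclidean flow of~\cite{CMP}, which is built from the runs of a universal machine and is Turing complete in the same sense.
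\end{Remark}

\section{Final remark: simulation step by step}\label{S.step}

One may want the fluid to carry out the individual instructions of a machine. We close with a second proof of the theorem of~\cite{CMPP} that achieves this. It uses only~\eqref{eq.prefix} from the previous sections.

The ingredients are known, and we only arrange them so that no general theorem is needed. Step~1 is Bennett's history trick~\cite{Be}, in a form close to the recording table of~\cite{OAI}. Step~2 is a version of Moore's coding~\cite{Mo}. Rectangles are moved by cut-off Hamiltonians in~\cite{OAI}, along different routes from those of Step~3. Step~4 is the suspension of~\cite{CMPP} with the metric of~\cite{EG}, written directly in Hopf coordinates.

\begin{theorem}
There exist a metric $g$ on $\mathbb S^3$, round outside a solid torus, and a stationary Euler flow $Y$ for $g$ with $\operatorname{curl}Y=2Y$, whose return map on a disk executes one step of a fixed Turing machine. For each query, the orbit of an explicit point meets a fixed open set if and only if the query is positive.
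\end{theorem}

\begin{proof}
\textbf{Step 1: Recording the history.}
We now regard the tape as fixed and the head as moving. Let $M$ be a machine that starts at cell $0$, with $s$ on the cells $0,1,\dots$ and blanks elsewhere, tests the prefixes of $s$ in turn, and halts when it finds an accepting one. By~\eqref{eq.prefix}, it halts exactly on the positive queries.

Splitting states and adding idle moves, we may assume that each state $q$ is entered only by moves in one direction $D(q)=\pm1$. The machine is then given by a map $\delta:I\to Q\times\Sigma$, where $I:=(Q\setminus\{q_{halt}\})\times\Sigma$. We may also assume that in state $q_0$ it just walks to the right over blanks. Its run then extends to all times $n<0$, with the head at cell $n$ in state $q_0$. At every time $n$, the head is at a cell $\le n$.

We define a machine $M'$ with the two-track alphabet $\Gamma:=(\Sigma\sqcup\{\#\})\times(I\sqcup\{\varnothing\})$. Its states are those of $M$, states $A_i$ and $B_j$ with $D=+1$, and states $C_j$ with $D=-1$, where $i\in I$ and $j\in Q\times\Sigma$. Its rules, for $a,b\in\Sigma$ and $h\in I$, are
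\begin{align*}
q,\,(a,h)&\mapsto A_{(q,a)},\,(\#,h)\quad(q\ne q_{halt})\,,& B_j,\,(b,\varnothing)&\mapsto C_j,\,(b,\varnothing)\,,\\
A_i,\,(b,h)&\mapsto A_i,\,(b,h)\,,& C_j,\,(b,h)&\mapsto C_j,\,(b,h)\,,\\
A_i,\,(b,\varnothing)&\mapsto B_{\delta(i)},\,(b,i)\,,& C_{(q,a)},\,(\#,h)&\mapsto q,\,(a,h)\,,
\end{align*}
each followed by a move in the direction of the new state. By inspection, \emph{distinct rules have distinct left-hand sides and distinct right-hand sides}.

Let $\kappa_n$ be the configuration of $M$ at time $n$, together with the following second track: each cell $m\le n$ holds the pair in $I$ that $M$ read at time $m-1$, and the other cells hold $\varnothing$. Thus $\kappa_0$ is explicit in terms of $s$. If the state of $\kappa_n$ is not $q_{halt}$, then $M'$ marks the scanned cell with $\#$, walks right, records the current pair in cell $n+1$, turns at cell $n+2$, walks back to the mark and completes the step of $M$. It thereby reaches $\kappa_{n+1}$. So the run of $M'$ through $\kappa_0$ reaches $q_{halt}$ if the query is positive. Otherwise it is infinite in both directions and avoids $q_{halt}$.

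\smallskip
\noindent\textbf{Step 2: From rules to rectangles.}
Identify $\Gamma$ with the odd digits in base $N:=2|\Gamma|+1$. Give each state $r$ of $M'$ its own closed unit square $S_r\subset\R^2$, with coordinates $x_{-1},x_{+1}\in[0,1]$ along the axes, these squares being disjoint. Given a configuration with state $r$, cut the tape at the side $-D(r)$ of the scanned cell, through which the head entered. The left and right halves, read away from the cut, are the base $N$ expansions of the coordinates $x_{-1}$ and $x_{+1}$ of an interior point of $S_r$.

A rule $r,c\mapsto r',c'$ deletes the first digit $c$ of $x_{D(r)}$ and then prepends the digit $c'$ to $x_{-D(r')}$. It therefore acts as an affine map between the rectangles
\[
\{c\le Nx_{D(r)}\le c+1\}\subset S_r\qquad\text{and}\qquad\{c'\le Nx_{-D(r')}\le c'+1\}\subset S_{r'}\,,
\]
with linear part $\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda\in\{N^{-1},1,N\}$. Numbering the rules, we get finitely many such maps $F_\nu:R_\nu\to R'_\nu$. Since the digits are odd, Step~1 shows that the $R_\nu$ are pairwise disjoint, and so are the $R'_\nu$.

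\smallskip
\noindent\textbf{Step 3: Moving the rectangles.}
Let $m_\nu,m'_\nu\in\C=\R^2$ be the centres of $R_\nu,R'_\nu$. Two of the points $(1-\gamma)m_\nu+\gamma m'_\nu$ coincide for only finitely many $\gamma\in\C$, none of them $0$ or $1$. Choose a smooth path $\gamma(\sigma)$, $\sigma\in[0,1]$, from $0$ to $1$ that avoids these values, and let $m_\nu(\sigma)$ be the resulting paths. Take $K\geq1$ so large that the points $Km_\nu(\sigma)$ are always more than $2$ apart. We move all the rectangles at once, in three stages.
\begin{enumerate}
\item Translate $R_\nu$ so that its centre goes radially from $m_\nu$ to $Km_\nu$.
\item Move the centre along $Km_\nu(\sigma)$, applying $\operatorname{diag}(\lambda_\nu^\sigma,\lambda_\nu^{-\sigma})$ about it.
\item Translate so that the centre goes radially from $Km'_\nu$ to $m'_\nu$.
\end{enumerate}
The net effect on $R_\nu$ is $F_\nu$. There are no collisions in (2), because all sides have length at most $1$. There are none in (1) or (3), because disjoint axis-parallel rectangles stay disjoint when the differences of their centres are multiplied by a factor $\geq1$.

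Parametrize the motion smoothly by $\theta\in[0,2\pi]$, so that it is at rest for $\theta\le1$ and for $\theta\geq2\pi-1$. The $\nu$-th rectangle moves by area-preserving affine maps. Its velocity is therefore $(\partial_yh_\nu,-\partial_xh_\nu)$ for a function $h_\nu(x,y,\theta)$, quadratic in $(x,y)$, which we normalize by $h_\nu(0,0,\theta)=0$. The tracks of the rectangles in $\R^2\times[0,2\pi]$ are compact and disjoint. Choose cut-off functions $\rho_\nu$ with disjoint compact supports, equal to $1$ near the respective tracks, and put $H:=\sum\rho_\nu h_\nu$. This is a smooth compactly supported function on $\R^2\times\R/2\pi\Z$ that vanishes for $|\theta|\le1$. The return map of
\[
Y:=\partial_\theta+H_y\,\partial_x-H_x\,\partial_y
\]
to $\{\theta=0\}$ equals $F_\nu$ on each $R_\nu$, so it executes one step of $M'$.

\smallskip
\noindent\textbf{Step 4: The metric.}
Shrink the plane by a rational factor $\varepsilon>0$. This replaces $H$ by $\varepsilon^2H(x/\varepsilon,y/\varepsilon,\theta)$. For small $\varepsilon$, the squares and the support of $H$ lie in $\{x^2+y^2<\frac14\}$, and
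\begin{equation}\label{eq.pos}
1+2H-xH_x-yH_y=1+O(\varepsilon^2)>0\,.
\end{equation}
Parametrize $\mathbb S^3\setminus\{z_1=0\}$ by $e^{i\theta}\big(\sqrt{1-x^2-y^2},\,x+iy\big)$. The Hopf field is $\partial_\theta$, its $g_0$-dual form is $\alpha_0=d\theta+x\,dy-y\,dx$, and the round volume form is $\mu=d\theta\wedge dx\wedge dy$. Hence $Y$ and $\alpha:=\alpha_0+2H\,d\theta$ extend smoothly to $\mathbb S^3$, and
\[
d\alpha=2\,dx\wedge dy+2\,dH\wedge d\theta=2\,\iota_Y\mu\,.
\]
Also $\alpha(Y)>0$, since it is the left-hand side of~\eqref{eq.pos}.

Define $g$ by declaring that $Y$ is orthogonal to $\ker\alpha$, that $g(Y,Y)=\alpha(Y)$, and that on $\ker\alpha$ it is the unique multiple of $g_0$ for which the volume form of $g$ is $\mu$. Outside the support of $H$ this gives $g=g_0$. Since $g(Y,\cdot)=\alpha$, the identity $d\alpha=2\iota_Y\mu$ says that $\operatorname{curl}Y=2Y$, and it implies $\operatorname{div}Y=0$ and $\iota_Yd\alpha=0$. The general formula $g(\nabla_YY,\cdot)=\iota_Yd\alpha+\frac12d|Y|^2$ then shows that $Y$ is a stationary Euler flow with pressure $-\frac12|Y|^2$.

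Finally, let $p\in\{\theta=0\}$ be the point that represents $\kappa_0$, and let
\[
U:=\{|\theta|<1\,,\ (x,y)\in\operatorname{int}S_{q_{halt}}\}\,.
\]
The orbit of $p$ crosses $\{\theta=0\}$ at the successive configurations of $M'$, and $(x,y)$ is constant while $|\theta|<1$. By Step~1, the orbit meets $U$ if and only if the query is positive.
\end{proof}

\end{document}
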